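\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{One Perron vector proves Audenaert's inequalities for the spectral radius of a Hadamard product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Audenaert's theorem that
$\rho(A\circ B)\le\rho((A\circ A)(B\circ B))^{1/2}\le\rho(AB)$
for non-negative $n\times n$ matrices $A$ and $B$, with $\circ$ the Hadamard product.
Both inequalities are read off, row by row, from the eigenvalue equation of the matrix in the middle.
\end{abstract}

\end{frontmatter}

Throughout, $\rho(A)$ is the spectral radius of a square matrix $A=(A_{ij})$, and $A\circ B=(A_{ij}B_{ij})$
is the Hadamard product; the same symbol is used for the entrywise product of vectors.
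Inequalities between matrices or vectors are meant entry by entry. Thus $A$ is non-negative if $A\ge0$,
and positive if $A>0$.

X.~Zhan \cite{zhan} conjectured that $\rho(A\circ B)\le\rho(AB)$ whenever $A,B\ge0$.
Audenaert \cite{Au} settled this in a stronger form, by expanding traces of high powers into multiple sums
and passing to a limit. Horn and Zhang \cite{HZ} obtained the conjecture, and the second of the two
inequalities below, from Kronecker products. Further proofs and extensions are in
\cite{Hu,Sc,Pe,CZ,DP}.

The shortest earlier route to the full result that we know of is that of Schep \cite{Sc}, Peperko \cite{Pe},
and Drnov\v{s}ek and Peperko \cite{DP}. With $P=(A\circ A)(B\circ B)$ and $Q=(B\circ B)(A\circ A)$,
it starts from the entrywise bounds
$$
(A\circ B)^2\le\Big(\sqrt{P_{ij}Q_{ij}}\Big),\qquad P\le (AB)\circ(AB).
$$
It then applies the monotonicity of $\rho$, the identity $\rho(P)=\rho(Q)$, and two other spectral radius
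inequalities for non-negative matrices, which need proofs of their own:
\be
\rho\Big(\big(\sqrt{X_{ij}Y_{ij}}\big)\Big)\le\sqrt{\rho(X)\rho(Y)},\qquad
\rho(X\circ Y)\le\rho(X)\rho(Y).\label{eq:old}
\ee
The first of these goes back to Kingman \cite{Ki}; for both, see \cite{EJS} and \cite[Section 5.7]{HJII}.

In this note we prove the full result directly from Perron's theorem. The argument needs no traces, matrix powers or Kronecker
products, and neither of the inequalities (\ref{eq:old}).
\begin{theorem}[Audenaert]
If $A$ and $B$ are non-negative matrices of order $n$, then
$$
\rho(A\circ B)\le\rho((A\circ A)(B\circ B))^{1/2}\le\rho(AB).
$$
\end{theorem}

A special case shows the idea. Suppose that every row of $A$ and of $B$ has Euclidean length $1$.
Then $A\circ A$ and $B\circ B$ are stochastic, so the middle term equals $1$.
The row sums of $A\circ B$ are inner products of unit vectors, and are at most $1$.
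The row sums of $A$ and $B$, and hence those of $AB$, are at least $1$.
In general, a Perron vector supplies weights that allow the same reasoning.

Several ingredients are borrowed. Testing a Hadamard product against an entrywise product of Perron vectors
is a classical way of proving inequalities such as (\ref{eq:old}). The two elementary estimates that we use,
Cauchy--Schwarz and the discarding of cross terms in a square, are the ones Audenaert applies to his multiple sums.
The pairing of $A$ and $B$ in opposite orders occurs in \cite{Au,HZ}, and in the block-cyclic matrices of \cite{DP}.
What we have not seen elsewhere is the use of a single eigenvector of the middle matrix to certify both bounds.

\bigskip

We turn to the proof. Perron's theorem \cite[Section 8.2]{HJI} is used in its basic form:
if $M>0$, then $\rho(M)>0$ and $Mu=\rho(M)u$ for some vector $u>0$.
It has the following standard consequence, known as the Collatz--Wielandt bounds.
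\begin{lemma}
Let $M$ be a positive square matrix, $z$ a positive vector and $r$ a real number.
If $Mz\le rz$, then $\rho(M)\le r$. If $Mz\ge rz$, then $\rho(M)\ge r$.
\end{lemma}
\textit{Proof.}
Perron's theorem for $M^T$ gives $w>0$ with $w^TM=\rho(M)w^T$.
Multiply the assumed inequality on the left by $w^T$ and divide by $w^Tz>0$.
\qed

It is enough to treat positive $A$ and $B$. Indeed, the three terms in Theorem~1 are continuous in the entries,
so we may add $\varepsilon>0$ to every entry of $A$ and $B$ and then let $\varepsilon\to0$.

\textit{Proof of Theorem 1 for $A,B>0$.}
Let $r=\rho((A\circ A)(B\circ B))^{1/2}>0$. Choose $u>0$ with $(A\circ A)(B\circ B)u=r^2u$, and put
$v=r^{-1}(B\circ B)u>0$. Then $(A\circ A)v=ru$ and $(B\circ B)u=rv$.
In terms of $x_i=\sqrt{u_i}$ and $y_i=\sqrt{v_i}$, this says that for every $i$
\be
\sum_j (A_{ij}y_j)^2=r\,x_i^2,\qquad \sum_j (B_{ij}x_j)^2=r\,y_i^2.\label{eq:rows}
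\ee

By (\ref{eq:rows}) and the Cauchy--Schwarz inequality,
$$
\sum_j (A_{ij}y_j)(B_{ij}x_j)\le r\,x_iy_i .
$$
That is, $(A\circ B)(x\circ y)\le r\,(x\circ y)$, and the lemma gives $\rho(A\circ B)\le r$.

A sum of non-negative numbers is at least the square root of the sum of their squares, so (\ref{eq:rows})
also yields $Ay\ge\sqrt r\,x$ and $Bx\ge\sqrt r\,y$. Hence
$$
ABx\ge\sqrt r\,Ay\ge r\,x,
$$
and the lemma gives $\rho(AB)\ge r$.
\qed

\end{document}
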